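\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\MDJK}{\ensuremath{\textsc{MinDistance}_{(J,K)}}}

\begin{document}

\title{A Linear-Size Reduction from Satisfiability to the Minimum Distance Problem for Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum distance problem (MDP) is NP-complete on $(J,K)$-regular Tanner graphs for all fixed $J,K\geq3$. The known reductions enlarge the instance polynomially and create $4$-cycles. We show that the problem is as hard as satisfiability at the same input size, for every degree pair and every fixed girth. A randomized polynomial-time reduction maps a $3$-CNF formula with $m$ clauses to a $(J,K)$-regular Tanner graph with $O(m)$ variable nodes and any prescribed constant girth. It creates a constant gap, and every codeword within that gap reveals a satisfying assignment. Since a linear-size reduction also exists in the other direction, the two problems have the same randomized time complexity up to a constant factor in the input size. For girth $g$ the graph has $2^{O(g)}m$ variable nodes. A deterministic variant of polynomial size gives NP-completeness at logarithmic girth, which proves the conjecture of Jia, Peng, Liu, Wang and Yan on $4$-cycle-free codes. The main tool is a family of algebraic geometry codes, close to the Singleton bound, that are defined by linear systems with only linearly many nonzero entries. They come from a Golod--Shafarevich tower of surfaces.
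\end{abstract}

\begin{IEEEkeywords}
Regular LDPC codes, minimum distance, girth, linear-size reductions, algebraic geometry codes.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{L}{ow-density} parity-check (LDPC) codes \cite{Gallager} are decoded by passing messages along a sparse Tanner graph. Their error floor depends on small structures in this graph \cite{Richardson}, and the most basic of these are the supports of low-weight codewords. A designer usually fixes the two node degrees, avoids short cycles, and then searches for such codewords. It is therefore natural to ask how the cost of the search grows with the block length under exactly these constraints.

For general linear codes, the \emph{minimum distance problem} (MDP) is NP-complete \cite{Vardy} and hard to approximate \cite{DMS,CW}, even within $n^{1-\varepsilon}$ \cite{HS}. Jia, Peng, Liu, Wang and Yan \cite{Jia} proved NP-completeness on $(J,K)$-regular Tanner graphs for all fixed $J,K\geq3$, and conjectured that it persists without $4$-cycles. Their reductions have polynomial size, and the completion step for the $(3,3)$-regular case is already quadratic. Reductions of linear \emph{block length} are known for dense matrices. Bitansky et al.\ \cite{BHIRW} gave one for the nearest codeword problem. Stephens-Davidowitz and Vaikuntanathan \cite{SV} gave a non-uniform one for the MDP, starting from a gap version of satisfiability and using the codes of \cite{ABV}. Splitting the checks of a dense matrix in the usual way squares the length, so these results do not give linear size for LDPC codes.

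The size of a reduction determines which lower bounds it transfers. The Exponential Time Hypothesis was refuted in October 2026 (see \cite{Agg} for an account), and the minimum distance of a code with bounded check degrees can now be computed in time $2^{O(n/\sqrt{\log n})}$ \cite[Thm.~5.1]{Subexp}. A polynomial-size reduction leaves open that regular LDPC codes of large girth admit an algorithm with running time $2^{\sqrt n}$, say, without any progress on satisfiability.

In this paper, we exclude this possibility. For all fixed $J,K\geq3$, we give a randomized reduction from $3$-SAT with $m$ clauses to the MDP on $(J,K)$-regular Tanner graphs of girth at least $g$ with $n\leq2^{O(g)}m$ variable nodes (Theorem~\ref{thm:main}). It runs in time polynomial in $2^gm$, creates a gap by an absolute constant factor $\gamma>1$, and preserves witnesses. For fixed $g$ the size is linear, and the MDP is equivalent to $3$-SAT at the same size (Corollary~\ref{cor:main}). We also prove deterministic NP-completeness at girth $\Omega(\log n)$, which settles the conjecture of \cite{Jia} (Theorem~\ref{thm:np}).

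Overall, neither the degrees nor a fixed girth requirement make the MDP easier than satisfiability. We do not obtain linear size deterministically, or together with unbounded girth. Section~\ref{sec:discussion} returns to these two points.

\section{Overview}\label{sec:overview}

The main reduction follows the chain
\[
3\text{-SAT}\ \longrightarrow\ \text{sparse decoding with a gap}\ \longrightarrow\ \text{sparse MDP with a gap}\ \longrightarrow\ (J,K)\text{-regular MDP of girth }g .
\]
Here ``sparse'' refers to a linear system with $O(m)$ nonzero entries, in which auxiliary variables are allowed. The proof has three parts.

First, Section~\ref{sec:inter} provides the last arrow. Its transformations adapt the check splitting, variable replication and port gadgets of \cite{Jia} so that they create no short cycles and, for fixed $g$, cost only a constant factor.

Second, Section~\ref{sec:ag} constructs algebraic geometry (AG) codes with sparse descriptions. We place the curve on a surface that contains a connected network of curves of bounded size. A function on the curve extends to the surface, and is then specified by a bounded amount of data on each small curve, subject to agreement where they meet. Towers of surfaces and the Golod--Shafarevich criterion were proposed as a source of codes by Couvreur, Lebacque and Perret \cite{CLP}. Gay and Jeronimo \cite{GJ} recently combined local checks with a multiplication property in their work on short PCPs. Our reduction also needs parameters close to the Singleton bound.

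Third, Section~\ref{sec:regular} uses these codes for the first two arrows. The first follows the use of multiplication codes in \cite{BHIRW}. The second follows the method of locally dense codes \cite{DMS,ABV,SV}, with a hash function in the style of \cite{IKOS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Lifts}

Graphs are simple, and the \emph{girth} is the length of a shortest cycle. An \emph{$\ell$-lift} of a graph replaces each vertex by $\ell$ vertices and each edge by a perfect matching between the two corresponding sets. Lifting preserves degrees and does not decrease the girth. In a \emph{random} lift the matchings are uniform and independent. The next construction is due to Margulis \cite{Margulis}.

\begin{lemma}\label{lem:lift}
Every fixed connected graph has a connected lift of girth at least $g$ that can be computed in time $2^{O(g)}$.
\end{lemma}

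\begin{proof}
Orient the edges, and label them by free generators $A_e$ of a free subgroup of $\mathrm{SL}_2(\mathbb Z)$. For $e=(u,v)$ and $X\in\mathrm{SL}_2(\mathbb Z/t)$, join $(u,X)$ to $(v,XA_e)$. A cycle shorter than $g$ gives a nonempty reduced word that is congruent to the identity modulo $t$ and has entries of size $2^{O(g)}$. This is impossible for a suitable $t=2^{O(g)}$. Take a connected component.
\end{proof}

\subsection{LDPC Codes and Descriptions}

A Tanner graph $\cG$ is \emph{$(J,K)$-regular} if its variable nodes have degree $J$ and its check nodes have degree $K$. We write $n$ for the number of variable nodes and $d(\cG)$ for the minimum distance of its binary code, with $d(\cG)=\infty$ for the zero code. The problem \MDJK\ asks whether $d(\cG)\leq w$. The integers $J,K\geq3$ are fixed throughout, and implicit constants may depend on them.

\begin{definition}[Description]
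A \emph{description} of a binary linear code $\cC$ is a binary matrix $A$ with a set of \emph{visible} columns, such that $\cC$ is the projection of $\ker A$ onto the visible coordinates. The other coordinates are \emph{hidden}. The \emph{size} is the number of columns plus the number of nonzero entries. For a code over a fixed field of characteristic two, symbols are first expanded in a basis over $\F_2$.
\end{definition}

\subsection{Algebraic Geometry Codes}

Let $X$ be a smooth, projective, geometrically connected curve of genus $\gen$ over $\F_Q$. Fix $N$ rational points, called \emph{positions}, and a local parameter $t_P$ at each position $P$. For a divisor $G=\sum G(P)P$ supported on the positions, put
\[
C(G)=\bigl\{\bigl((t_P^{G(P)}f)(P)\bigr)_P: f\in L(G)\bigr\}\subseteq\F_Q^N .
\]
Write $*$ for the coordinatewise product. For $\deg G<N$, the following facts are standard \cite{Stichtenoth}.
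\begin{itemize}
\item[(F1)] A nonzero word of $C(G)$ has at most $\deg G$ zeros.
\item[(F2)] $\dim C(G)\geq\deg G+1-\gen$.
\item[(F3)] On any set of at most $\deg G+1-2\gen$ positions, the words of $C(G)$ take all patterns of values.
\item[(F4)] If $y,y'\in C(G)$, then $y*y'\in C(2G)$.
\end{itemize}

\subsection{Complexity-Theoretic Background}

The \emph{$\gamma$-gap problem} asks to distinguish $d(\cG)\leq w$ from $d(\cG)>\gamma w$. The \emph{$\gamma$-search problem} asks, when $d(\cG)<\infty$, for a nonzero codeword of weight at most $\gamma d(\cG)$. An algorithm for a search problem has \emph{success probability} $p$ if it finds a solution with probability at least $p$ on every sufficiently large solvable instance.

The \emph{Linear Witness Hypothesis} (LWH) \cite{Agg} states that, for some $c>0$, no randomized polynomial-time algorithm finds satisfying assignments of $3$-CNF formulas on $v$ variables with success probability $2^{-cv}$. As reported there, it was proposed concurrently by Kamath, Kumar and Manurangsi. The following two results are used only in Corollary~\ref{cor:main}.
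\begin{itemize}
\item LWH is equivalent to its restriction to formulas with at most $Dv$ clauses, for some constant $D$ \cite[Thm.~3.2]{Agg}.
\item If, for some $\delta<1$, a polynomial-time algorithm has success probability $2^{-L^\delta}$ on $3$-CNF formulas of length $L$, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ \cite[Thm.~1.5]{Drucker}.
\end{itemize}

\section{Intermediate Transformations}\label{sec:inter}

This section turns a description into a regular Tanner graph of large girth. We first bound all degrees, then make the variable degrees equal to $J$, and finally make the check degrees equal to $K$.

\subsection{Node Splitting}

\begin{lemma}\label{lem:split}
Given a description of size $s$ of a code $\cC$ of length $\ell$, one can compute an integer $h=O(s)$ with the following property. For every $L\geq1$, one can compute in polynomial time a matrix $H$ with $L\ell+h$ columns, row weights at most $3$ and column weights at most $4$, and a linear bijection $x\mapsto\hat x$ from $\cC$ to $\ker H$ such that
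\[
L\wt(x)\leq\wt(\hat x)\leq L\wt(x)+h .
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of solutions whose visible part is zero. Choose $\dim V$ hidden coordinates onto which $V$ projects bijectively, and delete these columns. Every word of $\cC$ now has exactly one extension.

Split each check of weight greater than three into a chain of weight-three checks, using partial sums as new hidden variables. Then replace each variable that occurs in more than three checks by a path of equal copies, one for each occurrence. If the variable was visible, keep one copy visible. The extension remains unique, and the number $h$ of hidden variables is $O(s)$. Finally, attach to each visible variable a path of $L-1$ further equal copies.
\end{proof}

\subsection{Variable Replication Without Short Cycles}

\begin{lemma}\label{lem:core}
Let $H$ have row weights at most $3$ and column weights at most $4$. Given $H$ and $g\geq6$, one can compute an integer $M=2^{O(g)}$ and a Tanner graph of girth at least $g$, with variable degrees $J$ and check degrees between $1$ and $3$. Its codewords are the words of $\ker H$ with each coordinate repeated $M$ times. The running time is polynomial in the output size.
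\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the complete graph on $J+1$ vertices. We obtain a connected $J$-regular graph $Z$ of girth at least $Cg$, where $C$ is a large constant. It has $M$ vertices, with $2^{Cg/2-1}\leq M\leq2^{O(g)}$. At least $M/2$ edges lie outside a fixed spanning tree, and only $O(J^g)$ edges are within distance $g$ of a given edge. Hence we can greedily choose four non-tree edges $u_1v_1,\ldots,u_4v_4$ at pairwise distance at least $g$.

For a column of weight $b$, take a copy of $Z$ and delete the first $b$ chosen edges. The copy remains connected, and the $2b$ endpoints are at pairwise distance at least $g$ in it. Its vertices become variable nodes and its edges become checks of degree two. Replace each nonzero row of $H$ by two checks. If this row contains the $i$th nonzero entry of a column, join the first check to $u_i$ and the second to $v_i$ in the copy for that column.

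Every variable has degree $J$. The degree-two checks force a common value on each copy, and the remaining checks impose the rows of $H$. A cycle either lies in one copy or crosses some copy between two distinct endpoints. In both cases its length is at least $g$.
\end{proof}

\subsection{Check Node Completion}

The missing edges at the checks will lead to variables that vanish in every light codeword. Let $B$ be a $(J,K)$-regular Tanner graph with $b$ nodes and girth at least six, and fix a check $c_0$ of $B$. In a lift of $B$, call the checks above $c_0$ \emph{ports}. The lift is \emph{$T$-rigid} if, for every nonempty set of at most $T\geq2$ variable nodes, some check that is not a port has an odd number of neighbors in the set.

\begin{lemma}\label{lem:rigid}
There is a constant $C$ such that the following statements hold.
\begin{enumerate}
\item[(i)] If $B$ has girth at least $C\log T$, then every lift of $B$ is $T$-rigid.
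\item[(ii)] If $\ell\geq Cb^{11}T$, then a random $\ell$-lift of $B$ is $T$-rigid with probability at least $0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a set $Y$ violates rigidity. Let $F$ be the subgraph formed by $Y$ and its neighbors other than ports. It has at most $s_0=(J+1)T$ nodes. Let $e$ be its number of edges. Every check of $F$ has degree at least two, so there are at most $e/2$ checks.

Call a variable \emph{deficient} if it is adjacent to a port. Deficient variables have degree at least two in $F$, and the others have degree at least three. Since $B$ has no $4$-cycle, each check of $F$ has at most one deficient neighbor. Thus at most $e/2$ edges meet deficient variables, and $|Y|\leq e/4+e/6$. It follows that $F$ has at most $11e/12$ nodes.

A graph with this edge density has a cycle of length $O(\log s_0)$, by the Moore bound for irregular graphs \cite{AHL}. This proves (i).

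For (ii), fix a set of $s\leq s_0\leq\ell/2$ nodes. At most $Js$ edges start at its variable nodes. If these are revealed one at a time, each ends in the set with conditional probability at most $s/(\ell-s)\leq2s/\ell$. So the set spans at least $12s/11$ edges with probability at most $2^{Js}(2s/\ell)^{12s/11}$. There are at most $(3b\ell/s)^s$ sets of size $s$. The failure probability is therefore at most
\[
\sum_{s\geq1}\bigl(6\cdot2^Jb\,(2s_0/\ell)^{1/11}\bigr)^s ,
\]
which is below $0.01$ for large $C$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $H$ be as in Lemma~\ref{lem:core}, with $n_0$ columns, and let $g\geq6$. One can construct an integer $M$ and a $(J,K)$-regular Tanner graph $\cG$ of girth at least $g$ with the following properties.
\begin{enumerate}
\item[(i)] Every $x\in\ker H$ gives a codeword of weight $M\wt(x)$.
\item[(ii)] From every nonzero codeword $z$ with $\wt(z)\leq2Mn_0$, one can read off a nonzero $x\in\ker H$ with $M\wt(x)\leq\wt(z)$.
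\end{enumerate}
There is a deterministic construction with $n\leq(2^gn_0)^{O(1)}$. There is also a randomized construction with $n\leq2^{O(g)}n_0$, for which (ii) holds with probability at least $0.99$. Both take time polynomial in $2^gn_0$.
\end{proposition}

\begin{proof}
Call the graph of Lemma~\ref{lem:core} the \emph{core}, and put $T=JKMn_0$. The core has at most $JMn_0$ checks. Hence the sum $D$ of $K-\deg c$ over its checks $c$ is at most $T$.

Use Lemma~\ref{lem:lift} to obtain $B$ as a lift of the complete bipartite graph with degrees $J$ and $K$. In the deterministic case, let $B$ have girth at least $g+C\log T$, and let $B'$ consist of $T$ disjoint copies of $B$. In the randomized case, let $B$ have girth at least $g$ and $b=2^{O(g)}$ nodes, and let $B'$ be a random $\lceil Cb^{11}T\rceil$-lift. In both cases $B'$ has at least $D$ ports.

Delete $D$ ports from $B'$. This leaves $KD$ loose edges, at distinct variable nodes. Attach them to the checks of $K$ disjoint copies of the core so that every check has degree $K$. The result $\cG$ is $(J,K)$-regular and has the stated size.

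Consider a cycle that uses a reattached edge. It contains a path in $B'$ between two distinct variables with loose edges. Restoring their original edges gives a nonbacktracking walk between two ports, which is no longer than the cycle. This walk projects to a nonbacktracking closed walk in $B$, so its length is at least $g$. All other cycles lie in $B'$ or in a core. Thus $\cG$ has girth at least $g$.

For (i), use one copy of the core and set all other variables to zero. For (ii), assume that $B'$ is $T$-rigid, as provided by Lemma~\ref{lem:rigid}. The checks of $B'$ other than ports have not changed, so $z$ vanishes on $B'$. Its restriction to each core is then a codeword, and one of these restrictions is nonzero.
\end{proof}

\section{Sparse Descriptions of Algebraic Geometry Codes}\label{sec:ag}

This section proves the following theorem, which is the only part of the section used later. We use standard facts on surfaces, \'etale covers and \'etale cohomology from \cite{Hartshorne,SGA,Milne}.

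\begin{theorem}\label{thm:ag}
For every $\varepsilon>0$ there are a field size $Q=2^a$ and curves $X_0,X_1,\ldots$ over $\F_Q$ such that $X_i$ has $N_i=3^iN_0$ positions and its genus satisfies $a\gen_i\leq\varepsilon N_i$. Moreover, a deterministic algorithm, given $i$ and a divisor $G$ supported on the positions with coefficients in $\{0,1,2\}$, outputs $\gen_i$ and a description of $C(G)$ of size $O(N_i)$, in time polynomial in $N_i$.
\end{theorem}

\subsection{A Surface with Many Split Covers}

Let $\Theta$ be an effective divisor on a surface $Y$. Call a finite \'etale cover of $Y$ \emph{admissible} if it is connected, Galois of degree a power of three, and trivial over every irreducible component of $\Theta$. We use the same letter for a divisor and for its pullback to a cover.

\begin{lemma}\label{lem:surface}
For every $\varepsilon>0$ there are a power $Q$ of four, a smooth projective geometrically connected surface $Y$ over $\F_Q$, an effective very ample divisor $\Theta$ with smooth irreducible components, and a smooth curve $X\subset Y$, with the following properties.
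\begin{enumerate}
\item[(i)] There are admissible covers of arbitrarily large degree.
\item[(ii)] The preimage of $X$ in every admissible cover is geometrically connected.
\item[(iii)] The set $X\cap\Theta$ consists of $N_0$ rational points, each on just one component of $\Theta$, and the genus of $X$ satisfies $\gen_0\log_2Q\leq\varepsilon N_0$.
\end{enumerate}
\end{lemma}

The proof starts from Hirzebruch's Kummer covers of line arrangements \cite{Hirzebruch}. It imposes relations of large depth to make prescribed subgroups finite, as Hajir, Maire and Ramakrishna do for number fields \cite{HMR}. We need the Golod--Shafarevich theorem in the following form \cite{Ershov}. Measure depth in the free pro-$3$ group on $k$ generators by the Zassenhaus filtration. The quotient by a finite set of relators is infinite if
\begin{equation}\label{eq:gs}
1-kt+\sum_{\text{relators }r}t^{\operatorname{depth}(r)}<0\quad\text{for some }0<t<1 .
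\end{equation}
The relators of a minimal presentation have depth at least $2$. A $3^\kappa$th power has depth at least $3^\kappa$, and an iterated commutator of $\kappa$ elements has depth at least $\kappa$.

\begin{proof}[Proof of Lemma~\ref{lem:surface}]
\emph{Step 1: the arrangement.}
Let $q\geq64$ be a power of four, and work in $\mathbb P^2$ over $\F_{q^3}$. Call a point or line \emph{special} if it is defined over $\F_q$. There are $\nu=q^2+q+1$ of each. Choose $16q$ special lines, called \emph{branch lines}, and let $U$ be their complement. Let $S$ be the blow-up of $\mathbb P^2$ at the points that lie on at least two branch lines. The boundary $\partial=S\setminus U$ has simple normal crossings, and each crossing lies on an exceptional curve and a branch line.

Let $\mathcal Z$ consist of the exceptional curves and the strict transforms of all special lines, so that $|\mathcal Z|\leq2\nu$. Each $C\in\mathcal Z$ is a projective line defined over $\F_q$. It meets the components of $\partial$ other than itself only at its $q+1$ points over $\F_q$. If $C\not\subset\partial$, it meets $\partial$ transversally and away from the crossings.

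Let $\theta$ generate $\F_{q^3}$ over $\F_q$, and let $\Lambda$ be the line $x+\theta y+\theta^2z=0$. It contains no special point. Hence it meets the special lines in $\nu$ distinct points, which we call \emph{marked}. They are rational over $\F_{q^3}$.

\emph{Step 2: the group.}
Let $\Pi_0$ be the maximal pro-$3$ quotient of $\pi_1(U)$. The base field contains the cube roots of unity, $\operatorname{Pic}U=0$, and $\cO(U)^*\cong\F_{q^3}^*\times\mathbb Z^{16q-1}$. By Kummer theory, a minimal generating set of $\Pi_0$ has $16q$ elements.

Let $b_i=\dim H^i(\overline U,\F_3)$, where $\overline U$ is $U$ over the algebraic closure. Then $b_1=16q-1$, and $b_i=0$ for $i>2$ because $U$ is an affine surface. Let $m_p$ be the number of branch lines through $p$. Additivity of the Euler characteristic gives
\[
1-b_1+b_2=3-32q+\sum_{p:\,m_p\geq2}(m_p-1).
\]
Thus $b_1+b_2$ equals the last sum, which is at most $16q(q+1)$. The Hochschild--Serre spectral sequences for the maximal pro-$3$ cover and for the constant field extension give
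\[
\dim H^2(\Pi_0,\F_3)\leq\dim H^2(U,\F_3)\leq b_1+b_2 .
\]
So $\Pi_0$ has a minimal presentation with at most $16q(q+1)$ relators.

For $C\in\mathcal Z$, let $D_C\leq\Pi_0$ be a decomposition group. The characteristic is two, so all ramification is tame, and the inertia subgroup of $D_C$ is procyclic. The quotient by inertia is the Galois group of a pro-$3$ extension of the function field of $C$. This extension is unramified outside the $q+1$ points of $C$ over $\F_q$; for $C\subset\partial$ this follows from Abhyankar's lemma. By Kummer theory its Galois group is generated by $q+1$ elements. Hence $D_C$ is topologically generated by $q+2$ elements.

\emph{Step 3: further relations.}
Let $\Pi$ be the quotient of $\Pi_0$ by the following relators.
\begin{itemize}
\item[(R1)] For each component of $\partial$, the cube of a generator of an inertia group.
\item[(R2)] For each marked point, the cube of a Frobenius element above it.
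\item[(R3)] For each $C\in\mathcal Z$, the $3^\kappa$th powers of the $q+2$ generators of $D_C$, and all left-normed commutators of length $\kappa$ in these generators.
\end{itemize}
For $k=16q$ and $t=1/(8q)$, the left side of \eqref{eq:gs} is at most
\[
-1+\frac{q+1}{4q}+\frac{3\nu}{512q^3}+4\nu\Bigl(\frac{q+2}{8q}\Bigr)^{\kappa}.
\]
This is negative for large $\kappa$, so $\Pi$ is infinite. By (R3), the image of $D_C$ in $\Pi$ is nilpotent and generated by finitely many torsion elements. It is therefore finite.

\emph{Step 4: the surface.}
All new relators lie in the Frattini subgroup. Thus the fixed field of the Frattini subgroup of $\Pi$ is obtained by adjoining the cube roots of all units on $U$. Let $S_1$ be the normalization of $S$ in this field.

Consider the crossing of the exceptional curve over $p$ with a branch line $\ell_1=0$. Choose another branch line $\ell_2=0$ through $p$, and a branch line $\ell_0=0$ that misses $p$. The units $\ell_1/\ell_0$ and $\ell_2/\ell_0$ vanish along the two curves to orders $(1,1)$ and $(1,0)$. Hence $S_1\to S$ has the \'etale-local form $(u,v)\mapsto(u^3,v^3)$ at a crossing, and $(u,v)\mapsto(u^3,v)$ at the other points of $\partial$. In particular $S_1$ is smooth. By (R1), no further ramification along $\partial$ occurs in the tower defined by $\Pi$. By purity of the branch locus, every finite level above $S_1$ is \'etale over $S_1$.

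Choose an open normal subgroup $\Pi'$ of $\Pi$ that lies in the Frattini subgroup and meets the finite images of the groups $D_C$ trivially. Let $Y$ be the corresponding level. Its constant field contains the cubic extension $\F_Q$ of $\F_{q^3}$, where $Q=q^9$. By (R2), all points above marked points have residue field $\F_Q$. So the constant field is exactly $\F_Q$.

Take a large multiple of the total transform of the sum of all special lines, and subtract the exceptional curves. This is an effective ample divisor on $S$ with support $\bigcup\mathcal Z$. Let $\Theta$ be a very ample multiple of its pullback to $Y$. Its components are smooth, by the local form above. They have trivial decomposition groups in $\Pi'$, so they split completely at all higher levels. Since $\Pi'$ is infinite, (i) follows.

\emph{Step 5: the curve.}
Let $X$ be the preimage of $\Lambda$. It is smooth, since $\Lambda$ is transversal to $\partial$. An admissible cover has a rational point above each rational point of $\Theta$, so it is geometrically connected. In such a cover, each geometric component of the preimage of $X$ has positive self-intersection, equal to its degree over $\Lambda$. By the Hodge index theorem there cannot be two disjoint components. This proves (ii).

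The points of $X\cap\Theta$ are those above the marked points. They are rational, and each lies on one component of $\Theta$. Let $\mu$ be the degree of $X$ over $\Lambda_{\F_Q}$. The cover has ramification index three above $16q$ marked points and is unramified elsewhere. Hence $2\gen_0-2=\mu(32q/3-2)$ and $N_0\geq\mu(\nu-16q)$. It follows that $\gen_0\leq6\mu q$ and $N_0\geq\mu q^2/2$. Thus $\gen_0\log_2Q\leq108N_0(\log_2q)/q$, which gives (iii) for large $q$.
\end{proof}

\subsection{Sections as Solutions of Local Equations}

We need a vanishing theorem that is uniform over all covers. The Frobenius argument below goes back to Fujita \cite{Fujita}; see also \cite{Arapura}.

\begin{lemma}\label{lem:vanish}
For every coherent sheaf $\mathcal F$ on $Y$ there is $j_0$ such that $H^i(Y',\pi^*\mathcal F(j\Theta))=0$ for all $i\geq1$, all $j\geq j_0$, and all finite \'etale covers $\pi:Y'\to Y$.
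\end{lemma}

\begin{proof}
Let $\mathcal E=\pi_*\cO_{Y'}$, and write $(j)$ for the twist by $j\Theta$. The group in question is $H^i(Y,\mathcal E\otimes\mathcal F(j))$. Since $\pi$ is \'etale, $\mathcal E$ is locally free and $\Phi^*\mathcal E\cong\mathcal E$, where $\Phi$ is the absolute Frobenius. We use descending induction on $i$, the case $i>2$ being trivial.

Let $\omega$ be the canonical sheaf of $Y$. The Cartier operator gives an exact sequence $0\to\mathcal B\to\Phi_*\omega\to\omega\to0$. Apply the induction hypothesis to $\mathcal B$, and use the projection formula. For all $j$ beyond a positive bound independent of $\pi$, we obtain a surjection
\[
H^i(\mathcal E\otimes\omega(2j))\longrightarrow H^i(\mathcal E\otimes\omega(j)).
\]
Iterating this and applying Serre vanishing shows that the right side is zero. A general $\mathcal F$ is a quotient of a finite sum of twists of $\omega$. The induction hypothesis for the kernel completes the step.
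\end{proof}

By Lemma~\ref{lem:vanish}, we can fix $j\geq2$ and then $e>9j$ so that the following hold for every finite \'etale cover $\pi:Y'\to Y$. Here $X'$ is the preimage of $X$, and $W'$ is the preimage of the closed subscheme $W=e\Theta$.
\begin{itemize}
\item[(V1)] The restriction $H^0(Y',j\Theta)\to H^0(X',j\Theta)$ is surjective.
\item[(V2)] The sheaf $\pi_*\cO_{Y'}(j\Theta)$ is generated by its global sections.
\item[(V3)] The restriction $H^0(Y',l\Theta)\to H^0(W',l\Theta)$ is bijective for $0\leq l\leq9j$.
\end{itemize}
Indeed, (V1) follows from $H^1(Y',j\Theta-X)=0$, and (V2) from Castelnuovo--Mumford regularity. For (V3), we have $H^0(Y',(l-e)\Theta)=0$, and $H^1(Y',(l-e)\Theta)$ is dual to $H^1(Y',\pi^*\omega((e-l)\Theta))=0$.

Let $\cD$ be the incidence graph between the components of $\Theta$ and the closed points where components meet. It is connected because $\Theta$ is ample. An \'etale cover of $W$ that is trivial on each component is specified by the way its sheets are joined at these points. Such covers therefore correspond to lifts of $\cD$.

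\begin{lemma}\label{lem:local}
If $W'\to W$ corresponds to an $\ell$-lift $\cD'$ of $\cD$, then $H^0(W',j\Theta)$ is the solution space of a linear system of size $O(\ell)$, computable from $\cD'$ in polynomial time. Its unknowns are the restrictions of a section to the individual components.
\end{lemma}

\begin{proof}
Let $W_C$ be the part of the divisor $W$ supported on the component $C$. There is an exact sequence
\[
0\to\cO_W(j\Theta)\to\bigoplus_C\cO_{W_C}(j\Theta)\to\bigoplus_p\mathcal T_p\to0,
\]
where $p$ runs over the intersection points and $\mathcal T_p$ has finite length. A cover that is trivial on $C$ is trivial on $W_C$. Pull the sequence back to $W'$ and take sections. Each node of $\cD'$ above $C$ carries an unknown in the fixed finite space $H^0(W_C,j\Theta)$. Each node above $p$ carries an equation with values in $\mathcal T_p$. Each edge above $(C,p)$ contributes the fixed map $H^0(W_C,j\Theta)\to\mathcal T_p$.
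\end{proof}

\subsection{Computing the Tower}

It remains to find the lifts of $\cD$ that come from admissible covers. All data that depend only on $Y$, $\Theta$, $X$, $j$ and $e$ are finite and are built into the algorithm.

\begin{lemma}\label{lem:tower}
In time $3^{O(i)}$ one can compute a lift of $\cD$ that comes from an admissible cover of degree $3^i$.
\end{lemma}

\begin{proof}
Let $F_0=\pi_1(\cD)$, a free group on generators $x_1,\ldots,x_r$. In a connected cover of $Y$, the preimage of the ample divisor $\Theta$ is connected. Hence $\pi_1(W)\to\pi_1(Y)$ is surjective, and an admissible cover corresponds to a normal subgroup of $F_0$. We construct such subgroups $F_0>F_1>\cdots$, each of index three in the previous one.

Suppose that $F_i$ has been found, with cover $Y'$ and lift $\cD'$. Admissible covers are closed under composita and Galois subcovers. By Lemma~\ref{lem:surface}(i), they correspond to the finite quotients of an infinite pro-$3$ group. So some admissible cover has degree three over $Y'$. A normal subgroup of order three in a $3$-group is central. Thus this cover corresponds to the kernel of a nonzero homomorphism $\xi:F_i\to\F_3$ that is invariant under conjugation by $F_0$.

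\emph{The number of candidates.}
Let $\Xi_i$ be the space of invariant homomorphisms $F_i\to\F_3$. It is the subspace of $H^1(\cD',\F_3)$ fixed by the deck transformations, and can be computed by linear algebra. For $i\geq1$, fix $y\in F_{i-1}\setminus F_i$. Suppose that $\xi\in\Xi_i$ vanishes on $y^3$ and on the $r$ commutators $[y,x_b]$. Then $y$ is central of order three modulo $\ker\xi$, so $\xi$ extends to an element of $\Xi_{i-1}$. Consequently $\dim\Xi_i\leq\dim\Xi_{i-1}+r+1$, and $|\Xi_i|=3^{O(i)}$.

\emph{The test.}
A nonzero $\xi\in\Xi_i$ defines a connected cyclic cover $W''\to W'$ of degree three, with $W''$ Galois over $W$. Let $\tau$ generate its group over $W'$, and let $\zeta\in\F_Q$ be a primitive cube root of unity. Compute, by Lemma~\ref{lem:local},
\[
\Sigma=\{s\in H^0(W'',j\Theta):\tau s=\zeta s\}.
\]
Accept $\xi$ if the sections in $\Sigma$ have no common zero. On each component of $W''$, this is a condition on a subspace of a fixed finite space, so it can be checked by table lookup.

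If $W''$ comes from an admissible cover $Y''$, then the $\zeta$-eigensheaf of the pushforward of $\cO_{Y''}(j\Theta)$ is globally generated, by (V2). Since $\tau$ acts freely, $\xi$ is accepted.

Conversely, suppose that $\xi$ is accepted. For $s,s'\in\Sigma$, the product $s^2s'$ is $\tau$-invariant. By (V3) it extends uniquely to a section $\sigma_{ss'}\in H^0(Y',3j\Theta)$. Put $\sigma_s=\sigma_{ss}$. The identities
\[
\sigma_{ss'}^3=\sigma_s^2\sigma_{s'},\qquad \sigma_{ss'}\sigma_{s's''}=\sigma_{s'}\sigma_{ss''}
\]
hold on $W'$, and hence on $Y'$ by (V3). On the open set where $\sigma_s\neq0$, the equation $z_s^3=\sigma_s$ defines an \'etale triple cover inside the line bundle $\cO(j\Theta)$. By the two identities, these covers glue via $z_{s'}=(\sigma_{ss'}/\sigma_s)z_s$.

The union of the open sets contains the ample divisor $\Theta$, so its complement is finite. By purity, the glued cover extends to an \'etale cover $Y''\to Y'$. Setting $z_s=s$ identifies its restriction to $W'$ with $W''$. Thus $Y''$ is connected and trivial over each component of $\Theta$. It is Galois over $Y$, because $W''$ is Galois over $W$ and $\pi_1(W)\to\pi_1(Y)$ is surjective. So $Y''$ is admissible.

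We therefore try all candidates and take $F_{i+1}=\ker\xi$ for the first one accepted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ag}]
Let $Y_i$ be the cover from Lemma~\ref{lem:tower}, with preimages $X_i$ of $X$ and $W_i$ of $W$. The positions are the points of $X_i\cap\Theta$. The cover is trivial on the components of $\Theta$, so there are $3^iN_0$ positions and all are rational. Pull back the local parameters from $X$. The curve $X_i$ is geometrically connected and \'etale over $X$, so $\gen_i=3^i(\gen_0-1)+1\leq3^i\gen_0$.

By (V3) and (V1), the solutions of the system in Lemma~\ref{lem:local} map onto $L(j\Theta|_{X_i})$. Let $h_P\geq1$ be the multiplicity of a position $P$ in $\Theta|_{X_i}$. The Laurent coefficients of the resulting function at $P$, of orders $-jh_P,\ldots,(e-j)h_P-1$, are determined by its restriction to $W_i\cap X_i$. Hence they are fixed linear functions of the unknown on the component through $P$.

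Since $j\geq2$, we have $L(G)\subseteq L(j\Theta|_{X_i})$. At each position, require the coefficients of order less than $-G(P)$ to vanish, and make the coefficient of order $-G(P)$ visible. This describes $C(G)$ and has size $O(N_i)$.
\end{proof}

\section{Biregular Minimum Distance Problem}\label{sec:regular}

We first record the deterministic consequence of Section~\ref{sec:inter}, and then turn to the linear-size reduction.

\subsection{Intractability at Logarithmic Girth}

\begin{theorem}\label{thm:np}
For all fixed $J,K\geq3$ there is $c>0$ such that, for every fixed $g_0$, the problem \MDJK\ is NP-complete on Tanner graphs of girth at least $\max\{g_0,c\log_2n\}$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $(\cC,w)$ be an instance of the unrestricted MDP \cite{Vardy}, with $w$ at most the length of $\cC$. Its parity-check matrix is a description with all columns visible. Apply Lemma~\ref{lem:split} with $L=h+1$, obtaining a matrix $H$ with $n_0$ columns. Then $d(\cC)\leq w$ if and only if $d(\ker H)\leq Lw+h$, and $Lw+h\leq n_0$.

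Apply the deterministic construction of Proposition~\ref{prop:regular} with $g=\max\{6,g_0,\lceil\log_2n_0\rceil\}$. Then $d(\cC)\leq w$ if and only if $d(\cG)\leq M(Lw+h)$. The running time is polynomial, and $n\leq2^{O(g)}$ gives the girth bound.
\end{proof}

A Tanner graph has no $4$-cycle exactly when its incidence hypergraph is linear, and codewords correspond to even covers of the same size. The case $g_0=6$ is therefore the conjecture in \cite[Sec.~VII]{Jia}. The order $\log n$ is the largest possible, by the Moore bound.

\subsection{A Gap for Sparse Systems}

From now on, fix the curves of Theorem~\ref{thm:ag} for $\varepsilon=10^{-4}$, with $Q=2^a$. Let $\varphi$ be a $3$-CNF formula with $m\geq1$ clauses and no unused variables. By repeating literals, we may assume that every clause has three.

\begin{lemma}\label{lem:decode}
In deterministic polynomial time one can compute a binary system $Au=b$ with $m'=O(m)$ unknowns and $O(m)$ nonzero entries, a set of marked unknowns, and an integer $N'$ with $m\leq N'\leq m'$, such that the following hold. Here $\|u\|$ is the number of marked unknowns equal to one.
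\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then some solution has $\|u\|=N'$.
\item[(ii)] Every solution with $\|u\|<2N'$ contains a satisfying assignment of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the first curve with $N'\geq10m$ positions, and let $G$ be a sum of $\lfloor N'/4\rfloor$ distinct positions. The marked unknowns are bits $z_{P,s,t}$, one for each position $P$ and each pair $(s,t)\in\F_Q^2$. Put
\[
\alpha_P=\sum_{s,t}s\,z_{P,s,t},\qquad\beta_P=\sum_{s,t}t\,z_{P,s,t},\qquad\eta_P=\sum_{s,t}st\,z_{P,s,t}.
\]
Require that $\sum_{s,t}z_{P,s,t}=1$ for all $P$, that $\alpha,\beta\in C(G)$, and that $\eta\in C(2G)$. The last conditions are imposed through the descriptions of Theorem~\ref{thm:ag}, whose hidden variables become unmarked unknowns.

Add an unmarked unknown for each variable of $\varphi$, so that literals are affine functions of the unknowns. To each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ assign two positions $P,P'$ of its own, and require
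\begin{equation}\label{eq:clause}
\alpha_P=1+\lambda_1,\quad\beta_P=1+\lambda_2,\quad\alpha_{P'}=\eta_P,\quad\beta_{P'}=1+\lambda_3,\quad\eta_{P'}=0 .
\end{equation}
The system has size $O(m)$.

A satisfying assignment prescribes $\alpha$ and $\beta$ at $2m$ positions through \eqref{eq:clause} and $\eta=\alpha*\beta$. By (F3), these values extend to words of $C(G)$. Set $z_{P,\alpha_P,\beta_P}=1$ and all other marked unknowns to zero. By (F4) this extends to a solution, proving (i).

In any solution, each position has an odd number of marked ones. If $\|u\|<2N'$, then more than $N'/2$ positions have exactly one. At these positions $\eta_P=\alpha_P\beta_P$. The word $\eta-\alpha*\beta$ lies in $C(2G)$, so it is zero by (F1). Now \eqref{eq:clause} gives $(1+\lambda_1)(1+\lambda_2)(1+\lambda_3)=0$ for every clause, proving (ii).
\end{proof}

To pass to the MDP, we replace the right side $b$ by $x_0b$ for a new bit $x_0$. A second AG code makes all nonzero solutions with $x_0=0$ heavy.

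\begin{lemma}\label{lem:homog}
Let $\gamma_0=1+1/(1000a)$. In randomized polynomial time one can compute a description of size $O(m)$ of a binary code $\cC$, and an integer $w_1\geq m$ not exceeding the length of $\cC$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then $d(\cC)\leq w_1$ with probability at least $0.99$.
\item[(ii)] From every nonzero word of $\cC$ of weight at most $\gamma_0w_1$, one can compute a satisfying assignment in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.}
Take the first curve with $N\geq800am'$ positions, and let $\gen$ be its genus. Then $N=O(m)$. Put
\[
\Delta=\Bigl\lfloor\frac{N}{100a}\Bigr\rfloor,\qquad k=\Bigl\lfloor\frac N{20}\Bigr\rfloor,\qquad\lambda=\Bigl\lfloor\frac{\Delta}{2N'}\Bigr\rfloor .
\]
We have $\Delta\geq N/(200a)$, $m'\leq\Delta/8$, $\gen\leq\Delta/50$, $\lambda=O(1)$, and $\Delta/4\leq\lambda N'\leq\Delta/2$. Let $G$ and $G'$ be sums of $k+\gen$ and of $N-m'-1$ distinct positions, respectively.

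Let $R$ be a set of $\Delta$ positions and $I$ its complement. Fix $k$ disjoint blocks of $16$ positions in $I$. A \emph{transversal} is a set consisting of one position from each block. By (F2), for every transversal $S$ there is a nonzero word $y_S\in C(G)$ that vanishes on $S$. Choose it by a fixed Gaussian elimination procedure. Since $\Delta>\gen$, (F1) shows that $y_S|_R\neq0$.

Pick a uniform transversal $S_0$ and put $c=y_{S_0}|_R$. Independently pick uniform vectors $\rho,r\in\F_Q^N$. Regard $u\in\F_2^{m'}$ as a vector in $\F_Q^N$ by padding with zeros. Consider the binary linear space of triples $(x_0,y,u)\in\F_2\times C(G)\times\F_2^{m'}$ with
\begin{equation}\label{eq:triple}
y|_R=x_0c,\qquad\rho*y+x_0r+u\in C(G'),\qquad Au=x_0b .
\end{equation}
The \emph{cost} of a triple is $\wt(y|_I)+\lambda\|u\|$. Put $w_0=|I|-k+\lambda N'\leq N$.

To define $\cC$, replace each symbol $y_P$ with $P\in I$ by its images under all $Q$ linear maps $\F_Q\to\F_2$, and repeat each marked bit of $u$ exactly $\lambda Q/2$ times. The resulting word has weight $Q/2$ times the cost. Put $w_1=Qw_0/2$, which lies between $m$ and the length of $\cC$. By Theorem~\ref{thm:ag}, the code $\cC$ has a description of size $O(m)$.

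\emph{Proof of (ii).}
Given the word, find a triple that maps to it. This triple is nonzero and has cost at most $\gamma_0w_0\leq w_0+\Delta/5$.

If $y=0$, then $x_0=0$ because $c\neq0$. Then $u\in C(G')$ has more than $\deg G'$ zeros, so $u=0$. Hence $y\neq0$, and $y$ has at most $k+\gen$ zeros.

If $x_0=0$, then $\Delta$ of these zeros lie in $R$, and the cost is at least
\[
|I|-k-\gen+\Delta\geq w_0+\Delta/2-\gen .
\]
If $x_0=1$ and $\|u\|\geq2N'$, then the cost is at least
\[
|I|-k-\gen+2\lambda N'\geq w_0+\Delta/4-\gen .
\]
Both bounds exceed $w_0+\Delta/5$. Therefore $Au=b$ and $\|u\|<2N'$, and Lemma~\ref{lem:decode}(ii) applies.

\emph{Proof of (i).}
Fix a solution $u$ of $Au=b$ with $\|u\|=N'$, and let $\mathcal B=\{y_S:y_S|_R=c\}$. If some $y\in\mathcal B$ satisfies
\begin{equation}\label{eq:hit}
\rho*y+r+u\in C(G'),
\end{equation}
then $(1,y,u)$ satisfies \eqref{eq:triple} and has positive cost at most $w_0$.

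There are $2^{4k}$ transversals and at most $Q^\Delta$ values of $c$. Put $\delta=2^{-N/20}$. With probability at least $1-\delta$, at least $\delta2^{4k}Q^{-\Delta}$ transversals give the chosen value. A nonzero word vanishes on at most $2^{k+\gen}$ transversals. So in this case $|\mathcal B|\geq\delta2^{3k-\gen}Q^{-\Delta}$. Fix such a value of $c$.

By (F2), each event \eqref{eq:hit} has probability at least $Q^{-m'-\gen}$. These events are pairwise independent. Indeed, for distinct $y,y'\in\mathcal B$, the vector $\rho*(y-y')$ is uniform among the vectors that vanish on the zero set of $y-y'$. This set has at most $k+\gen\leq\deg G'+1-2\gen$ elements. By (F3), $\rho*(y-y')$ is uniform modulo $C(G')$. Moreover, $\rho*y+r$ is uniform and independent of $\rho$.

The expected number of events that occur is at least
\[
\delta\,2^{3k-\gen-a(\Delta+m'+\gen)}\geq\delta\,2^{3k-2a\Delta}\geq\delta\,2^{N/10}=\delta^{-1}.
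\]
By Chebyshev's inequality, none occurs with probability at most $\delta$. The total failure probability is at most $2\delta<0.01$.
\end{proof}

\subsection{The Linear-Size Reduction}

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>1$ with the following property. For all fixed $J,K\geq3$, there is a randomized algorithm that, given a $3$-CNF formula $\varphi$ with $m$ clauses and an integer $g\geq6$, runs in time $(2^gm)^{O(1)}$ and outputs an integer $w$ and a $(J,K)$-regular Tanner graph $\cG$ of girth at least $g$, where
\[
m\leq w\leq n\leq2^{O(g)}m .
\]
With probability at least $0.9$, both of the following hold.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then $d(\cG)\leq w$.
\item[(ii)] From every nonzero codeword of weight at most $\gamma w$, a satisfying assignment of $\varphi$ can be computed in polynomial time. In particular, $d(\cG)>\gamma w$ if $\varphi$ is unsatisfiable.
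\end{enumerate}
\end{theorem}

\begin{proof}
Put $\gamma=\sqrt{\gamma_0}<2$, and let $(\cC,w_1)$ be given by Lemma~\ref{lem:homog}. In Lemma~\ref{lem:split} we have $h=O(m)$, while $w_1\geq m$. So a constant $L$ satisfies $Lw_1+h\leq\gamma Lw_1$. The resulting matrix $H$ has $n_0=O(m)$ columns, and $Lw_1+h\leq n_0$. Apply the randomized construction of Proposition~\ref{prop:regular}, and put $w=M(Lw_1+h)$. The size and girth bounds follow. With probability at least $0.98$, both random steps succeed.

A nonzero word of $\cC$ of weight at most $w_1$ gives a nonzero codeword of $\cG$ of weight at most $w$. This proves (i). Conversely, let $z$ be a nonzero codeword with $\wt(z)\leq\gamma w\leq2Mn_0$. It gives a nonzero $\hat x\in\ker H$, and the corresponding word $x\in\cC$ satisfies
\[
L\wt(x)\leq\wt(\hat x)\leq\gamma(Lw_1+h)\leq\gamma_0Lw_1 .
\]
Lemma~\ref{lem:homog}(ii) now gives a satisfying assignment.
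\end{proof}

For fixed $g$, the gap $(\gamma-1)w$ is linear in the block length. The following consequences show in what sense the size bound is optimal.

\begin{corollary}\label{cor:main}
Fix $J,K\geq3$ and $g$, and consider $(J,K)$-regular Tanner graphs of girth at least $g$.
\begin{enumerate}
\item[(i)] Let $t$ be nondecreasing. If the $\gamma$-gap problem can be solved in randomized time $t(n)$, then $3$-SAT can be solved in randomized time $O(t(O(m)))+m^{O(1)}$. If $3$-SAT can be solved in randomized time $t(m)$, then \MDJK\ can be solved in randomized time $t(O(n))+n^{O(1)}$.
\item[(ii)] LWH holds if and only if, for some $c>0$, no polynomial-time algorithm for the $\gamma$-search problem has success probability $2^{-cn}$.
\item[(iii)] Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. For every $0<\varepsilon<1$ there is $c>0$ such that no polynomial-time algorithm for the $\gamma$-search problem has success probability $2^{-n^{1-\varepsilon}}$, even on graphs of girth at least $c\log n$.
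\end{enumerate}
\end{corollary}

\begin{proof}
The parity checks, the condition $x\neq0$ and the condition $\wt(x)\leq w$ are verified by a Boolean circuit with $O(n)$ gates, the weight being computed by a tree of adders. This gives a $3$-CNF formula with $O(n)$ variables and clauses whose satisfying assignments correspond to the desired codewords. Together with Theorem~\ref{thm:main}, this proves (i).

An algorithm for the $\gamma$-search problem with success probability $p(n)$ yields, by Theorem~\ref{thm:main}, an algorithm for $3$-SAT with success probability $0.9\,p(n)$, where $n=O(m)$. The sparse form of LWH then gives one direction of (ii). If LWH fails, guess $w=d(\cG)$ and apply an algorithm for $3$-SAT to the formula above. This gives success probability $2^{-cn}$ for every $c>0$.

For (iii), use Theorem~\ref{thm:main} with girth parameter $\lfloor c'\log_2m\rfloor$, where $c'>0$ is so small that $n\leq m^{1+\varepsilon}$ for large $m$. The girth is $\Omega(\log n)$. The assumed algorithm would find satisfying assignments with probability $0.9\cdot2^{-m^{1-\varepsilon^2}}$, contrary to Drucker's theorem.
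\end{proof}

\section{Discussion}\label{sec:discussion}

Many practical searches for low-weight codewords repeat a randomized polynomial-time trial, such as the choice of an information set. Under LWH, every method of this kind needs $2^{\Omega(n)}$ trials in the worst case, for every degree pair and every fixed girth, even if it accepts a small relative error. Guessing a uniform word shows that this order is optimal. Algorithms of other kinds can be faster \cite{Subexp}, but by Corollary~\ref{cor:main}(i) any further improvement carries over to $3$-SAT. These are asymptotic worst-case statements. The constants from Section~\ref{sec:ag} are very large, and $\gamma$ is close to one.

Two strengthenings remain open. The first is a deterministic reduction of linear size. Randomness enters only in Lemma~\ref{lem:rigid}(ii), which supplies a rigid graph with the prescribed degrees, and in Lemma~\ref{lem:homog}. The second is the bound $n=O(m)+2^{O(g)}$, which would combine linear size with logarithmic girth. At present, girth $c\log n$ costs size $m^{1+O(c)}$ for small $c$.

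\section{Conclusion}\label{sec:conclusion}

For all fixed $J,K\geq3$, we have proved the following statements about $(J,K)$-regular Tanner graphs.
\begin{itemize}
\item[(i)] At every fixed girth, the MDP and its approximation within an absolute constant $\gamma>1$ are equivalent to $3$-SAT under randomized polynomial-time reductions of linear size.
\item[(ii)] The MDP is NP-complete under deterministic reductions at girth $\Omega(\log n)$, and in particular without $4$-cycles.
\end{itemize}
The sparse descriptions of Theorem~\ref{thm:ag} keep the algebraic part of the reduction linear in size. Proposition~\ref{prop:regular} then imposes the degrees and any fixed girth at the cost of a constant factor.

\end{document}
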